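\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{deff}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{a}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\RH}{\mathbf{RH}}
\newcommand{\av}[1]{\frac{1}{|#1|}\int_{#1}}

\begin{document}

\title[Maximal inequalities for magnetic Schr\"odinger operators]{Maximal inequalities on $L^p$ spaces for magnetic Schr\"odinger operators: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>n/2$. We determine all magnetic fields $B$ and electric potentials $V\ge0$ on $\R^n$ for which the magnetic Schr\"odinger operator satisfies the maximal inequality in $L^p$ uniformly in the coupling constant. The condition is a reverse H\"older inequality for the pair $(B,V)$ in which, on the right-hand side, the absolute value stands outside the integral. It involves no derivative of $B$, and the range of $p$ is sharp. In particular, the reverse H\"older hypothesis in the theorems of Shen, Auscher and Ben Ali is necessary for uniform estimates. We also show that the maximal inequalities of all orders characterize polynomial fields.
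\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the operator
\begin{equation}\label{H}
H(\A,V)=\sum_{j=1}^nL_j^2+V,\qquad L_j=\frac1i\frac{\partial}{\partial x_j}-a_j,
\end{equation}
on $\R^n$, $n\ge2$, where $\A=(a_1,\dots,a_n)$ is real and $V\ge0$. The magnetic field $B=(b_{jk})$ is given by $b_{jk}=\partial_ka_j-\partial_ja_k$, so that $[L_j,L_k]=-ib_{jk}$. We collect the gauge invariant coefficients in one vector valued function,
$$F=(B,V),\qquad |F|=\sum_{j,k}|b_{jk}|+V,$$
and we put $|Lu|=(\sum_j|L_ju|^2)^{1/2}$ and $|L^2u|=\sum_{j,k}|L_jL_ku|$. The letter $H$ also denotes the self-adjoint operator defined by the closed form $\mathcal Q(u,u)=\|Lu\|_2^2+\|V^{1/2}u\|_2^2$.

The \emph{maximal inequality} in $L^p$ is the estimate
\begin{equation}\label{M}
\|L^2u\|_p+\|Vu\|_p\le K\|H(\A,V)u\|_p,\qquad u\in C_0^\infty(\R^n).
\end{equation}
It is the $L^p$ bound for the second order Riesz transforms $L_jL_kH^{-1}$ and $VH^{-1}$. Except in Proposition \ref{sharp}, we always assume
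\begin{equation}\label{stand}
p>n/2,\qquad \A\in W^{1,p}_{loc}(\R^n)^n,\qquad 0\le V\in L^p_{loc}(\R^n).
\end{equation}
The last two conditions serve to make the terms of \eqref{M} finite. Every magnetic field in $L^p_{loc}$ has such a potential, for instance a divergence free one.

For polynomial potentials, \eqref{M} goes back to Helffer and Nourrigat \cite{HN}, Guibourg \cite{Gui} and Zhong \cite{Z}. For $\A=0$, Shen \cite{Sh1} proved it when $V$ belongs to the reverse H\"older class $RH_p$, $p\ge n/2$, and Auscher and Ben Ali \cite{AB} did so for every $p>1$. With a magnetic field, Shen \cite{Sh2} obtained \eqref{M} for all $p$ under the assumptions
\begin{equation}\label{shen}
|F|\in RH_{n/2},\qquad V\le C\,m(\cdot,|F|)^2,\qquad |\nabla B|\le C\,m(\cdot,|F|)^3,
\end{equation}
where $m$ is the function recalled in Definition \ref{defm}. Ben Ali \cite{BA1} proved under \eqref{shen} that the first order Riesz transforms are bounded for all $p$. She also obtained \eqref{M} for $V\in RH_p$ when $B$ alone satisfies \eqref{shen}. Fields controlled by the electric potential are treated in \cite{BA2}, and matrix potentials in \cite{ALLOR}. For eigenvalue counting, Poggi \cite{Po} replaced the bound on $\nabla B$ by an assumption on the direction of $B$.

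These are all sufficient conditions, and they leave two questions. Are the reverse H\"older classes forced by the problem? And what should replace the bound on $\nabla B$, given that no derivative of $B$ occurs in \eqref{M}? We answer both.

The classes $RH_p$ and the class of polynomials are invariant under multiplication by positive constants, whereas \eqref{M} is not (Remark \ref{coupling}). The property to be characterized is therefore \eqref{M} with one constant for the whole family
$$H_\beta=H(\beta\A,\beta V),\qquad \beta>0.$$
If $V=0$ or $\A=0$, this is the semiclassical family up to a factor. We write $L_\beta$ for the corresponding magnetic derivatives.

\begin{deff}
For a cube $Q$ let
$$[F]_Q=\sup_{Q'\subset Q}\ \frac1{|Q|}\Big|\int_{Q'}F\Big|,$$
the supremum being taken over the subcubes of $Q$. We say that $F\in\RH_p$ if there is a constant $A$ such that, for every cube $Q$,
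\begin{equation}\label{RH}
\Big(\av Q|F|^p\Big)^{1/p}\le A\,[F]_Q .
\end{equation}
\end{deff}

The scalar class $RH_p$ is defined by \eqref{RH} with the mean of $|F|$ over $Q$ on the right; we let it contain $0$. So $F\in\RH_p$ means two things: $|F|\in RH_p$, and in each cube there is a subcube on which $F$ does not average out.

\textit{Notation.} Cubes have sides parallel to the axes, $Q(x,r)$ has centre $x$ and side $r$, and $tQ(x,r)=Q(x,tr)$. We write $D=\frac1i\nabla$, and $M$ is the Hardy--Littlewood maximal operator.

\medskip
Here is the main result.

\begin{theo}\label{main}
Assume \eqref{stand}. The following are equivalent.
\begin{enumerate}
\item There is $K$ such that, for all $\beta>0$ and $u\in C_0^\infty(\R^n)$,
$$\|L_\beta^2u\|_p+\|\beta Vu\|_p\le K\|H_\beta u\|_p.$$
\item $F\in\RH_p$.
\end{enumerate}
Each of the constants $K$ and $A$ is bounded in terms of the other, $n$ and $p$.
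\end{theo}

In the plane this covers every $1<p<\infty$. To our knowledge the implication (1)$\Rightarrow$(2) is new even for $\A=0$. In higher dimensions the threshold $n/2$ cannot be lowered.

\begin{pro}\label{sharp}
Let $n\ge3$ and $1<p\le n/2$. There is a smooth $V>0$, with $V\notin RH_p$, such that {\rm(1)} holds with $\A=0$.
\end{pro}

\begin{cor}\label{cor}
Assume \eqref{stand}.
\begin{enumerate}
\item[(a)] Suppose that $|F|\le\ell(F)$ a.e.\ for some linear form $\ell$. Then {\rm(1)} holds if and only if $|F|\in RH_p$. This applies if $\A=0$, if $|B|\le CV$, or if $n=2$ and $B$ has constant sign.
\item[(b)] If {\rm(1)} holds for $p$, then in a divergence free gauge it holds for all exponents in $(1,p+\epsilon)$, for some $\epsilon>0$.
\item[(c)] If $F$ is positively homogeneous, then the single operator $H(\A,V)$ satisfies \eqref{M} if and only if $F\in\RH_p$.
\end{enumerate}
\end{cor}

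Each half of Theorem \ref{main} comes in a more precise form. For a single operator, \eqref{RH} is needed at one scale only, the one given by Shen's function.

\begin{deff}\label{defm}
For $0\le\omega\in L^1_{loc}$ let
$$\frac1{m(x,\omega)}=\sup\Big\{r>0:\ r^2\av{Q(x,r)}\omega\le1\Big\}.$$
The cubes $Q(x,1/m(x,|F|))$ are called critical.
\end{deff}

\begin{theo}\label{suff}
Assume \eqref{stand}. Suppose that $0\not\equiv|F|\in RH_q$ for some $q>n/2$ and that \eqref{RH} holds on all critical cubes. Then for $1<s\le p$,
$$\|L^2u\|_s+\|Vu\|_s\le C\|Hu\|_s,\qquad u\in C_0^\infty(\R^n),$$
where $C$ depends only on $n,p,q,s,A$ and the $RH_q$ constant of $|F|$.
\end{theo}

This contains Shen's $L^p$ estimate for $n\ge3$ (Remark \ref{remshen}). The converse is local.

\begin{theo}\label{nec}
Assume \eqref{stand}, and suppose that for all $\beta>0$ and $u\in C_0^\infty(\R^n)$,
\begin{equation}\label{Mloc}
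\|L_\beta^2u\|_p+\|\beta Vu\|_p\le K\big(\|H_\beta u\|_p+\|u\|_p\big).
\end{equation}
Then \eqref{RH} holds on all cubes of side at most $1$, with $A=A(n,p,K)$.
\end{theo}

For periodic fields these two theorems settle the question in the strong field limit.

\begin{cor}\label{per}
Assume \eqref{stand}, and let $F\not\equiv0$ be $\mathbb Z^n$-periodic. Then \eqref{Mloc} holds with one constant for all $\beta\ge1$ if and only if \eqref{RH} holds with one constant on all cubes of side at most $1$. If $F$ is smooth, this happens if and only if $F$ has no zero of infinite order.
\end{cor}

Our last result is a converse to the estimates of Helffer and Nourrigat. By a \emph{word of weight $2k$} we mean a product, in any order, of $i$ factors $L_{\beta,j}$ and $l$ factors $\beta V$, with $i+2l=2k$.

\begin{theo}\label{poly}
Let $\A$ and $V\ge0$ be smooth and let $p>n/2$. The following are equivalent.
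\begin{enumerate}
\item For each $k\ge1$ there is $K_k$ such that $\|Xu\|_p\le K_k\|H_\beta^ku\|_p$ for all $\beta>0$, all words $X$ of weight $2k$ and all $u\in C_0^\infty(\R^n)$.
\item $B$ and $V$ are polynomials.
\end{enumerate}
\end{theo}

We do not characterize the uniform inequality for $p\le n/2$, and we do not consider the first order Riesz transforms.

The proof of Theorem \ref{suff} follows the plan of \cite{Sh2} and \cite{BA1}: a Fefferman--Phong inequality, a decay estimate, and local estimates on critical cubes. The main work is in Theorem \ref{nec}, where one has to show that $|F|^p\,dx$ is doubling. The tools for this are:

1) A choice of coupling constants which turns a failure of doubling into a wall, that is, a closed set on which all limit solutions vanish and off which the field disappears.

2) Dirichlet's theorem on simultaneous approximation, which removes the Aharonov--Bohm phases around the wall.

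3) The structure of functions of bounded variation, which yields a flat piece of the wall.

4) Hopf's lemma, which makes $|Lu|$ jump across that piece. The maximal inequality forbids such a jump.

Section 2 collects the gauge transform and a localization lemma. Theorem \ref{suff} is proved in Section 3, and Theorems \ref{nec} and \ref{main} in Section 4. Section 5 contains the remaining proofs and some examples.

\section{Preliminaries}

Since $p>n/2$, on every bounded convex open set we have
\begin{equation}\label{emb}
W^{1,p}\Subset L^{2p},\qquad W^{2,p}\Subset W^{1,2p}\subset C^\alpha,\qquad H^1\Subset L^{2p'},
\end{equation}
where $\alpha=1-\frac n{2p}$ and $\Subset$ denotes a compact embedding. In particular $L_jL_k$ and $V$ are continuous from $W^{2,p}_{loc}$ to $L^p_{loc}$, so \eqref{M} and \eqref{Mloc} extend to compactly supported $u\in W^{2,p}$. In this form they are invariant under the gauge transforms $u\mapsto e^{i\phi}u$ with $\phi\in W^{2,p}_{loc}$ real. For $u\in W^{2,p}_{loc}$ we have
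\begin{equation}\label{Fu}
|F|\,|u|\le2|L^2u|+V|u|.
\end{equation}

To \emph{rescale} $Q(x_0,r)$ to unit size is to replace $(\A,V)$ by $(r\A(x_0+r\cdot),r^2V(x_0+r\cdot))$. This replaces $F$ by $r^2F(x_0+r\cdot)$. It preserves \eqref{M} and \eqref{RH}, and for $r\le1$ it preserves \eqref{Mloc}.

We use the diamagnetic inequality $|\nabla|u||\le|Lu|$ and the Kato--Simon inequalities
\begin{equation}\label{KS}
|e^{-tH}f|\le e^{t\Delta}|f|,\qquad |(H+\mu)^{-1}f|\le(\mu-\Delta)^{-1}|f|\quad(t,\mu>0),
\end{equation}
together with the fact that $C_0^\infty$ is a core for $\mathcal Q$; see \cite{LS}. Recall also that a nonzero $RH_q$ weight is doubling and belongs to $RH_{q+\epsilon}$ for some $\epsilon>0$ \cite[Chapter V]{St}.

\begin{lemm}\label{weak}
Let $(F_j)$ be bounded in $L^p(Q)$. Then $F_j\rightharpoonup0$ weakly if and only if $[F_j]_Q\to0$.
\end{lemm}

\begin{proof}
The indicator functions of the subcubes of $Q$ form a relatively compact subset of $L^{p'}(Q)$ with dense span.
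\end{proof}

\begin{lemm}[{\cite[Lemma 1.4]{Sh1}}]\label{m}
Let $0\not\equiv\omega\in RH_q$, $q>n/2$, and $m=m(\cdot,\omega)$. Then $0<m<\infty$, and the mean of $\omega$ over $Q(x,1/m(x))$ is $m(x)^2$. Moreover $m(y)\approx m(x)$ if $|x-y|\le C/m(x)$, and there are $c>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{mlow}
m(y)\ge c\,m(x)\big(1+m(x)|x-y|\big)^{-\theta},\qquad x,y\in\R^n.
\end{equation}
\end{lemm}

The constants depend only on $n$, $q$ and the $RH_q$ constant. Shen's proof uses only doubling and H\"older's inequality, and applies to $n=2$ as well. By Vitali's lemma, for each $0<c_0\le1$ there is a covering of $\R^n$ by cubes $Q(x_\nu,c_0/m(x_\nu))$ whose doubles have bounded overlap.

\begin{lemm}[Gauge transform]\label{gauge}
Let $U$ be a cube or a ball. There is a linear map $T$, bounded from $L^s(U)$ to $W^{1,s}(U)$ for all $1<s<\infty$, such that
$$\A=\h+\nabla\phi\quad\text{in }U,\qquad \h=TB,$$
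for some real $\phi\in W^{2,p}(U)$.
\end{lemm}

The map $T$ is the Poincar\'e homotopy averaged over base points, as in Iwatsuka \cite{I}. Its boundedness and the homotopy formula are proved in \cite[Section 4]{IL}. Note that $L(e^{i\phi}w)=e^{i\phi}(D-\h)w$.

\begin{lemm}[Localization]\label{loc}
Let $1<s\le p$ and let $Q$ be a unit cube. Suppose that
$$\|L^2w\|_s+\|Vw\|_s\le K(\|Hw\|_s+\|w\|_s)$$
for all $w\in W^{2,p}$ with compact support in the interior of $2Q$. Then for $u\in W^{2,p}(2Q)$,
\begin{equation}\label{int}
\|L^2u\|_{L^s(Q)}+\|Vu\|_{L^s(Q)}+\|Lu\|_{L^s(Q)}\le C\big(\|Hu\|_{L^s(2Q)}+\|u\|_{L^s(2Q)}\big),
\end{equation}
with $C=C(n,s,K)$.
\end{lemm}

\begin{proof}
On almost every line parallel to the $k$-th axis, $a_k$ is removed by a gauge transform. The one-dimensional interpolation inequality therefore gives, for $1\le t\le2$ and $0<\epsilon\le1$,
\begin{equation}\label{interp}
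\|Lu\|_{L^s(tQ)}\le C\epsilon\|L^2u\|_{L^s(tQ)}+C\epsilon^{-1}\|u\|_{L^s(tQ)}.
\end{equation}
Let $\Psi(t)=\|L^2u\|_{L^s(tQ)}+\|Vu\|_{L^s(tQ)}$. For $1\le t<t'\le2$, apply the hypothesis to $\chi u$, where $\chi$ is a standard cutoff equal to $1$ on $tQ$ and supported inside $t'Q$. We have
\begin{equation}\label{leib}
H(\chi u)=\chi Hu+2D\chi\cdot Lu-(\Delta\chi)u.
\end{equation}
Taking for $\epsilon$ a small multiple of $t'-t$ in \eqref{interp}, we get
$$\Psi(t)\le\tfrac12\Psi(t')+C\|Hu\|_{L^s(2Q)}+C(t'-t)^{-2}\|u\|_{L^s(2Q)}.$$
Since $\Psi(2)<\infty$, iteration along $t_i=2-(3/4)^i$ bounds $\Psi(1)$. Then \eqref{interp} bounds $Lu$.
\end{proof}

\begin{lemm}\label{reg}
If $\mu>0$ and $f$ is bounded with compact support, then $u=(H+\mu)^{-1}f$ belongs to $W^{2,p}_{loc}$.
\end{lemm}

\begin{proof}
By \eqref{KS}, $u$ is bounded. Also $u\in H^1_{loc}$, and
\begin{equation}\label{expand}
H=-\Delta+2i\A\cdot\nabla+i\operatorname{div}\A+|\A|^2+V.
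\end{equation}
Hence $\Delta u-2i\A\cdot\nabla u\in L^p_{loc}$, with $\A\in L^{2p}_{loc}$. If $\nabla u\in L^t_{loc}$ with $2\le t<2p$, elliptic regularity lowers $1/t$ by the fixed amount $\frac1n-\frac1{2p}>0$. After finitely many steps $\nabla u\in L^{2p}_{loc}$, and then $\Delta u\in L^p_{loc}$.
\end{proof}

\section{Sufficiency of the reverse H\"older condition}

In this section the hypotheses of Theorem \ref{suff} are in force, except in Lemma \ref{small}, and $m=m(\cdot,|F|)$. When a critical cube $Q$ is rescaled to unit size we have $\int_Q|F|=1$, so \eqref{RH} gives
\begin{equation}\label{crit}
\|F\|_{L^p(Q)}\le A,\qquad [F]_Q\ge1/A.
\end{equation}

\subsection{A Fefferman--Phong inequality}

\begin{lemm}\label{FP}
For all $u$ in the form domain, $\|mu\|_2^2\le C\mathcal Q(u,u)$.
\end{lemm}

\begin{proof}
By covering and rescaling, it suffices to show that \eqref{crit} implies
$$\int_Q|u|^2\le C(n,p,A)\int_Q|Lu|^2+V|u|^2$$
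on a unit cube $Q$. If this fails, there are $F_j$ satisfying \eqref{crit} and $u_j$ with $\|u_j\|_{L^2(Q)}=1$ whose energies tend to $0$. We may assume that $F_j\rightharpoonup F=(B,V)$ in $L^p(Q)$, and $F\ne0$ by Lemma \ref{weak}. By Lemma \ref{gauge} we may take the potentials to be $\h_j=TB_j$. They converge in $L^{2p}(Q)$ to $\h=TB$, whose field is $B$.

By the diamagnetic inequality, $|u_j|$ is bounded in $H^1(Q)$, hence in $L^{2p'}(Q)$. So $\h_ju_j$ is bounded in $L^2(Q)$, and $u_j$ is bounded in $H^1(Q)$. Along a subsequence $u_j\to u$ in $L^{2p'}(Q)$, and in the limit
$$\nabla u=i\h u,\qquad \int_QV|u|^2=0.$$
The first identity shows that $|u|$ is constant, so $|u|=1$ and $V=0$. Viewing $\h$ as a one-form, we have $\h=-i\bar u\,du$, and so $d\h=-i\,d\bar u\wedge du=-i\,\h\wedge\h=0$. Thus $F=0$, a contradiction.
\end{proof}

\subsection{A pointwise estimate}

\begin{pro}\label{point}
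Let $\gamma\ge0$. For $u\in C_0^\infty(\R^n)$ we have
$$m^{2+\gamma}|u|\le C_\gamma\,M(m^\gamma Hu)\qquad\text{on }\R^n.$$
\end{pro}

\begin{proof}
After rescaling, it suffices to prove this at the origin, with $m(0)=1$. Put $f=Hu$, $\Lambda=M(m^\gamma f)(0)$ and $\langle y\rangle=1+|y|$. By \eqref{mlow}, $|f(y)|\le C\langle y\rangle^\gamma m(y)^\gamma|f(y)|$. Therefore
\begin{equation}\label{heat}
e^{t\Delta}|f|(0)\le C\Lambda\quad(0<t\le2),\qquad e^\Delta|f|(y)\le C\Lambda\langle y\rangle^{n+\gamma}.
\end{equation}

The function $f\in L^p$ has compact support, so by \eqref{emb} the identity $\mathcal Q(u,\varphi)=\langle f,\varphi\rangle$ extends to all $\varphi$ in the form domain. We take $\varphi=e^{-tH}g$, with $g$ bounded and compactly supported, and use \eqref{KS}. With $v=e^{-H}u$, this gives $|Hv|\le e^\Delta|f|$ and
\begin{equation}\label{split}
|u|\le e^\Delta|v|+\int_0^2e^{t\Delta}|f|\,dt.
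\end{equation}
Since $p>n/2$, the three terms of \eqref{split} are continuous, so it holds at the origin.

We estimate $v$ by Agmon's method \cite{Ag}. Let $\psi=-\delta\langle y\rangle^{1-\theta}$ and $w=e^\psi v$. By \eqref{mlow}, $|\nabla\psi|\le C\delta m$. For small $\delta$, Lemma \ref{FP} gives
$$\operatorname{Re}\langle Hv,e^{2\psi}v\rangle=\mathcal Q(w,w)-\|\,|\nabla\psi|\,w\|_2^2\ge c\|mw\|_2^2.$$
Hence $\|mw\|_2\le C\|m^{-1}e^\psi Hv\|_2\le C\Lambda$, by \eqref{mlow} and \eqref{heat}. The Cauchy--Schwarz inequality now gives $e^\Delta|v|(0)\le C\Lambda$. With \eqref{heat} and \eqref{split} this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{suff}}

\begin{lemm}\label{small}
Assume \eqref{stand} and let $1<s\le p$. There is $\eta=\eta(n,p,s)>0$ such that \eqref{int} holds, with $C=C(n,p,s)$, on every unit cube $Q$ with $\|F\|_{L^p(2Q)}\le\eta$.
\end{lemm}

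\begin{proof}
By Lemma \ref{gauge} we may assume that $\|\A\|_{W^{1,p}(2Q)}\le C\eta$. Let $w\in W^{2,p}$ be supported inside $2Q$. The inequalities of H\"older, Sobolev and Calder\'on--Zygmund give
$$\|gw\|_s\le C\|g\|_{L^p(2Q)}\|\Delta w\|_s,\qquad \|g\nabla w\|_s\le C\|g\|_{L^{2p}(2Q)}\|\Delta w\|_s.$$
So for $\eta\le1$,
$$\|L_jL_kw-D_jD_kw\|_s+\|Vw\|_s\le C\eta\|\Delta w\|_s.$$
For small $\eta$ it follows that $\|L^2w\|_s+\|Vw\|_s\le C\|\Delta w\|_s\le2C\|Hw\|_s$, and Lemma \ref{loc} applies.
\end{proof}

Let $Q=Q(x,c_0/m(x))$ with $c_0\le1/2$. After rescaling $Q$ to unit size, \eqref{crit} gives $\|F\|_{L^p(2Q)}\le Ac_0^{2-n/p}$. Fix $c_0$ so that this is at most $\eta$. We apply Lemma \ref{small} on the cubes of a covering, scale back and sum. This yields
$$\|L^2u\|_s+\|Vu\|_s\le C\big(\|Hu\|_s+\|m^2u\|_s\big).$$
By Proposition \ref{point} and the maximal theorem, $\|m^2u\|_s\le C\|Hu\|_s$. \qed

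\begin{rem}\label{remshen}
Assume \eqref{shen} and $n\ge3$. Then $|F|\in RH_q$ for some $q>n/2$. On a rescaled critical cube $Q$, the potential $V$ is bounded, $B$ is Lipschitz with a uniform constant, and $\int_Q|F|=1$. So $F$ is bounded on $Q$. Either $\int_QV\ge1/2$, or some $b_{jk}$ keeps its sign and is bounded away from $0$ on a subcube of fixed size. In both cases $[F]_Q\ge c$. Thus Theorem \ref{suff} applies for every $p$.
\end{rem}

\section{Necessity of the reverse H\"older condition}

Let $\mathcal A_K$ be the set of pairs $(\A,V)$ which satisfy \eqref{stand}, and \eqref{Mloc} for all $\beta>0$. It is stable under multiplication by positive numbers and under rescaling of cubes of side at most $1$. In this section constants depend only on $n$, $p$ and $K$.

Let $(\A,V)\in\mathcal A_K$, let $P$ be a unit cube and let $u\in W^{2,p}_{loc}$. We combine Lemma \ref{loc} with \eqref{Fu}, \eqref{emb} and the diamagnetic inequality, applied to $u$ and to each $L_ku$. The result is
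\begin{multline}\label{apriori}
\|L^2u\|_{L^p(P)}+\|\,|F|u\|_{L^p(P)}+\|\,|Lu|\,\|_{W^{1,p}(P)}+\|\,|u|\,\|_{C^\alpha(P)}\\
\le C\big(\|Hu\|_{L^\infty(2P)}+\|u\|_{L^\infty(2P)}\big).
\end{multline}

The main step is the following.

\begin{pro}\label{doubling}
There is $C_0$ such that $\|F\|_{L^p(Q)}\le C_0\|F\|_{L^p(\frac12Q)}$ for every pair in $\mathcal A_K$ and every cube $Q$ of side at most $1$.
\end{pro}

We argue by contradiction. Suppose that there are a unit cube $Q$ and pairs $(\A_j,V_j)\in\mathcal A_K$ with
$$\|F_j\|_{L^p(Q)}=1,\qquad \|F_j\|_{L^p(\frac12Q)}\to0.$$
We shall use twice the following elementary fact. Given countably many sequences tending to $0$, there is a sequence tending to infinity whose product with each of them still tends to $0$.

\subsection{Choice of the coupling constants}

Pass to a subsequence such that $\|F_j\|_{L^p(P)}$ converges in $[0,\infty]$ for every open cube $P$ with rational centre and side. Let $\Omega$ be the union of those $P$ for which the limit is $0$, and let $Z=\R^n\setminus\Omega$. Then $\Omega$ contains the interior of $\frac12Q$, and by compactness $Z$ meets the closure of $Q$. So both sets are nonempty.

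Multiply $(\A_j,V_j)$ by numbers $\beta_j$ which tend to infinity slowly enough. Keeping the same notation, we obtain
\begin{equation}\label{dich}
\begin{aligned}
&\|F_j\|_{L^p(E)}\to0&&\text{for every compact }E\subset\Omega,\\
&\|F_j\|_{L^p(P)}\to\infty&&\text{for every open cube $P$ which meets }Z.
\end{aligned}
\end{equation}

The field now disappears in $\Omega$, but the potential may still have nontrivial circulation around parts of $Z$. We remove it by changing the coupling constants once more.

Cover $\Omega$ by a sequence of open balls $U_\nu$, locally finite in $\Omega$, whose closures lie in $\Omega$. By Lemma \ref{gauge},
\begin{equation}\label{charts}
\A_j=\h_{j\nu}+\nabla\phi_{j\nu}\ \text{ in }U_\nu,\qquad \|\h_{j\nu}\|_{W^{1,p}(U_\nu)}\to0\quad(j\to\infty).
\end{equation}
On a nonempty intersection $U_\nu\cap U_{\nu'}$, which is convex, the gradient of $\phi_{j\nu}-\phi_{j\nu'}$ tends to $0$ in $L^{2p}$. So there are real constants $c_{j\nu\nu'}$ with
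\begin{equation}\label{const}
\|\phi_{j\nu}-\phi_{j\nu'}-c_{j\nu\nu'}\|_{L^\infty(U_\nu\cap U_{\nu'})}\to0.
\end{equation}

Enumerate these pairs $(\nu,\nu')$. By Dirichlet's theorem, given $j$ and $k$ there is an integer $N$, $1\le N\le k^k$, such that $Nc_{j\nu\nu'}$ is within $2\pi/k$ of $2\pi\mathbb Z$ for the first $k$ pairs. Let $k=k_j$ tend to infinity so slowly that the null sequences in \eqref{dich}, \eqref{charts} and \eqref{const} remain null after multiplication by $k_j^{k_j}$. In \eqref{dich} it is enough to consider the closures of the $U_\nu$. Multiply $(\A_j,V_j)$ by the corresponding integer $N_j$. Then \eqref{dich} and \eqref{charts} still hold, and in addition
\begin{equation}\label{hol}
e^{i(\phi_{j\nu}-\phi_{j\nu'})}\to1\quad\text{uniformly on }U_\nu\cap U_{\nu'}.
\end{equation}

\subsection{Estimates for limit solutions}

\begin{lemm}\label{limit}
Let $\mu>0$ and $0\le f\in C_0^\infty(\Omega)$. There is a continuous function $u\in W^{1,p}_{loc}(\R^n)$ with the following properties.
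\begin{enumerate}
\item[(i)] $0\le u\le(\mu-\Delta)^{-1}f$, $u=0$ on $Z$, and $(\mu-\Delta)u=f$ in $\Omega$.
\item[(ii)] $\nabla^2u\in L^p(\Omega\cap P)$ for every cube $P$.
\item[(iii)] For every cube $P=Q(x,r)$ with $r\le1$, the function $\hat u(y)=u(x+ry)$ satisfies, on $P_0=Q(0,1)$,
$$\|\hat u\|_{C^\alpha(P_0)}+\|\,|\nabla\hat u|\,\|_{W^{1,p}(P_0)}\le C\big(r^2\|f\|_{L^\infty(2P)}+(1+\mu r^2)\|u\|_{L^\infty(2P)}\big).$$
\end{enumerate}
\end{lemm}

The point of (iii) is that $|\nabla u|$ is a Sobolev function across $Z$.

\begin{proof}
Let $(\chi_\nu)$ be a partition of unity subordinate to $(U_\nu)$, and put
$$f_j=\sum_\nu\chi_\nu e^{i\phi_{j\nu}}f,\qquad u_j=(H(\A_j,V_j)+\mu)^{-1}f_j.$$
Below, $Lu_j$ is formed with $\A_j$. We have $|f_j|\le f$, so $|u_j|\le(\mu-\Delta)^{-1}f$. By Lemma \ref{reg}, the estimate \eqref{apriori} applies to $u_j$. Along a subsequence, $|u_j|$ converges locally uniformly to a function $v$. Moreover $|Lu_j|$ converges to a function $g$, weakly in $W^{1,p}_{loc}$ and strongly in $L^{2p}_{loc}$. The diamagnetic inequality gives $v\in W^{1,2p}_{loc}$.

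\textbf{a) The limit on $Z$.} If $v(x)>0$, then $|u_j|$ is bounded below on a fixed open cube $P\ni x$ for large $j$. By \eqref{apriori}, $F_j$ is then bounded in $L^p(P)$, and \eqref{dich} shows that $x\notin Z$. Thus $v=0$ on $Z$.

Next, $|\nabla^2|u_j|^2|\le C(|Lu_j|^2+|u_j||L^2u_j|)$, so $|u_j|^2\rightharpoonup v^2$ in $W^{2,p}_{loc}$. We also have
$$\Delta|u_j|^2=2|Lu_j|^2-2\operatorname{Re}\Big(\bar u_j\sum_kL_k^2u_j\Big).$$
Integrate this over a compact set $E\subset Z$. The first and second derivatives of $v^2\in W^{2,p}_{loc}$ vanish a.e.\ on its zero set, and $u_j\to0$ uniformly on $E$. Hence $\int_E|Lu_j|^2\to0$. So $g=0$ a.e.\ on $Z$.

\textbf{b) The limit in $\Omega$.} On $U_\nu$ let $\tilde u_j=e^{-i\phi_{j\nu}}u_j$ and $\h=\h_{j\nu}$. Then $\tilde u_j$ is bounded in $L^\infty$, and $(D-\h)\tilde u_j$ is bounded in $L^{2p}$. So $\nabla\tilde u_j$ is bounded in $L^{2p}$. By \eqref{charts},
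\begin{equation}\label{second}
(D_k-h_k)(D_l-h_l)\tilde u_j-D_kD_l\tilde u_j\to0\quad\text{in }L^p(U_\nu).
\end{equation}
Therefore $\tilde u_j$ is bounded in $W^{2,p}(U_\nu)$. After a diagonal extraction, it converges weakly in this space and strongly in $W^{1,2p}(U_\nu)$, for each $\nu$.

By \eqref{hol} the limits agree on overlaps, so they define a function $u$ on $\Omega$. It satisfies $|u|=v$ and $|\nabla u|=g$ there. By \eqref{hol} again, $e^{-i\phi_{j\nu}}f_j\to f$ uniformly on $U_\nu$. Together with \eqref{dich} and \eqref{second}, this gives $(\mu-\Delta)u=f$ in $\Omega$.

To get (ii), split a compact subset of $\Omega\cap P$ into finitely many disjoint pieces, each contained in some $U_\nu$. Then use \eqref{second}, weak lower semicontinuity and the bound for $L^2u_j$ in $L^p(P)$.

\textbf{c) Conclusion.} Extend $u$ by $0$ on $Z$. Since $|u|=v$, the extension is continuous and tends to $0$ at infinity. The maximum principle shows that $u$ is real and nonnegative. So $u=v$, and (i) holds. As $\nabla u=0$ a.e.\ on $Z$, we have $|\nabla u|=g$ a.e.\ in $\R^n$. Finally, (iii) follows by applying \eqref{apriori} to $u_j$ after rescaling $P$ to unit size, and passing to the limit.
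\end{proof}

\subsection{Proof of Proposition \ref{doubling}}

We show that the conclusion of Lemma \ref{limit} is impossible when $\Omega$ and $Z$ are both nonempty. Let $u$ be the function given by that lemma for $\mu=1$ and some $f\not\equiv0$. It is smooth in $\Omega$. Put $w=\nabla u$.

\textbf{a) The field $w$ has locally bounded variation, and $Dw$ has a singular part.} Here $Dw$ denotes the distributional derivative. Let $\Gamma$ be smooth and convex, vanishing near $(-\infty,0]$, with $0\le\Gamma'\le1$. Then $\Gamma(u)$ is smooth on $\R^n$, and $\partial_e^2\Gamma(u)\ge\Gamma'(u)\partial_e^2u$ for every unit vector $e$. Let $\Gamma'$ increase to the indicator function of $(0,\infty)$. By (ii) we obtain, in the sense of distributions,
$$\partial_e^2u\ge\mathbf 1_{\{u>0\}}\,\partial_e^2(u|_\Omega)\in L^1_{loc}(\R^n).$$
So each $\partial_e^2u$ is a Radon measure, and by polarization $w\in BV_{loc}$. Summing over the coordinate directions, we also see that $u$ is subharmonic off the support of $f$.

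The singular part of $Dw$ is carried by $Z$, and it is not zero. Otherwise $u\in W^{2,1}_{loc}$, so $\Delta u=0$ a.e.\ on $Z$ and $(1-\Delta)u=f$ in all of $\R^n$. This would force $u>0$ everywhere, whereas $u=0$ on $Z$.

\textbf{b) Blow-up.} Let $x\in Z$ be a point at which $w$ has an approximate limit or an approximate jump. This means that $w(x+ry)\to w_0(y)$ in $L^1_{loc}$ as $r\to0$, where $w_0$ is either constant or takes two different values on the two sides of a hyperplane through $0$. Put
$$u_r(y)=u(x+ry)/r.$$

The means of $|w|$ over small balls centred at $x$ are bounded, and $u(x)=0$. By the Poincar\'e inequality and telescoping, the mean of $u$ over $B(x,t)$ is $O(t)$. Since $u$ is subharmonic near $x$, the functions $u_r$ are locally uniformly bounded. By (iii) they are bounded in $C^\alpha_{loc}$, and $|\nabla u_r|$ is bounded in $W^{1,p}_{loc}$. Hence $u_r\to u_0$ locally uniformly, where
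\begin{equation}\label{u0}
\nabla u_0=w_0,\qquad u_0\ge0,\qquad u_0(0)=0,\qquad |\nabla u_0|\in W^{1,p}_{loc}.
\end{equation}

If $w_0$ is constant, then $u_0$ is linear and nonnegative, so $w_0=0$. Thus the approximate limit of $w$ is $0$ at each point of $Z$ where it exists.

The singular part of $Dw$ is the sum of a jump part and a Cantor part. The Cantor part is carried by the points where the approximate limit exists, and it vanishes on each level set of that limit \cite[Definition 3.91 and Proposition 3.92(c)]{AFP}. So the Cantor part is zero. By a), $w$ has an approximate jump at some $x\in Z$.

Fix this $x$, and choose orthonormal coordinates in which the hyperplane is $\Pi=\{y_n=0\}$. The function $u_0$ is linear on each side of $\Pi$, nonnegative, and not identically zero. So it equals $c_\pm|y_n|$ for $\pm y_n>0$. The last condition in \eqref{u0} forces $c_+=c_-$. Therefore
$$u_0=c|y_n|,\qquad c>0.$$

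\textbf{c) The wall is flat at $x$.} Let $Z_r=(Z-x)/r$. Since $u_r=0$ on $Z_r$ and $u_0>0$ off $\Pi$, each compact set disjoint from $\Pi$ is disjoint from $Z_r$ for small $r$.

Conversely, the distance from any point of $\Pi$ to $Z_r$ tends to $0$. If not, then along a sequence $r\to0$ we would have $\Delta u_r=r^2u_r$ in a fixed ball around that point, and $c|y_n|$ would be harmonic there.

\textbf{d) A source on one side.} Fix a nonzero $f^*\ge0$ in $C_0^\infty(\{y_n>0\})$. For small $r$, c) allows us to apply Lemma \ref{limit} with $\mu=r^{-2}$ and the source $r^{-2}f^*((\cdot-x)/r)$. In the variable $y$ we obtain functions $v_r$ such that
$$0\le v_r\le(1-\Delta)^{-1}f^*,\qquad v_r=0\text{ on }Z_r,\qquad (1-\Delta)v_r=f^*\text{ off }Z_r.$$
By (iii), $v_r$ is bounded in $C^\alpha_{loc}$ and $|\nabla v_r|$ is bounded in $W^{1,p}_{loc}$.

Let $v$ be a locally uniform limit of $v_r$ along a sequence $r\to0$. By c), $v=0$ on $\Pi$ and $(1-\Delta)v=f^*$ off $\Pi$. Also $\nabla v_r\to\nabla v$ locally uniformly off $\Pi$, so that
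$$|\nabla v|\in W^{1,p}_{loc}(\R^n).$$
On the other hand, $v$ tends to $0$ at infinity, so $v=0$ in $\{y_n<0\}$. In $\{y_n>0\}$ it is positive and smooth up to the boundary, and $\partial_nv>0$ on $\Pi$ by Hopf's lemma. So $|\nabla v|$ jumps across $\Pi$. This contradiction proves the proposition. \qed

\subsection{Proof of Theorems \ref{nec} and \ref{main}}

Let $Q$ be a unit cube, and let $\chi\in C_0^\infty$ be supported inside $Q$ and equal to $1$ on $\frac12Q$. Fix a number
$$\Lambda>2K(\|\Delta\chi\|_p+\|\chi\|_p).$$
Suppose that Theorem \ref{nec} is false. We rescale, multiply by suitable coupling constants and use Proposition \ref{doubling}. This gives pairs $(\A_j,V_j)\in\mathcal A_K$ with
$$\|F_j\|_{L^p(\frac12Q)}=\Lambda,\qquad \|F_j\|_{L^p(Q)}\le C_0\Lambda,\qquad [F_j]_Q\to0.$$
By Lemma \ref{weak}, $F_j\rightharpoonup0$ in $L^p(Q)$. Write $\A_j=\h_j+\nabla\phi_j$ on $Q$ as in Lemma \ref{gauge}. Then $\h_j\to0$ weakly in $W^{1,p}(Q)$ and strongly in $L^{2p}(Q)$.

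Let $g_j=(V_j+i\operatorname{div}\h_j)\mathbf 1_Q$, and let $\psi_j$ be its Newtonian potential, so that $-\Delta\psi_j=g_j$. Then $\psi_j\rightharpoonup0$ in $W^{2,p}(Q)$. Hence $\psi_j\to0$ in $W^{1,2p}(Q)$ and uniformly on $Q$. By \eqref{expand},
$$H(\h_j,V_j)(1-\psi_j)=-2i\h_j\cdot\nabla\psi_j-g_j\psi_j+|\h_j|^2(1-\psi_j),$$
which tends to $0$ in $L^p(Q)$. Put $u_j=e^{i\phi_j}\chi(1-\psi_j)$. By \eqref{leib},
$$\|H(\A_j,V_j)u_j\|_p\to\|\Delta\chi\|_p.$$
Since $|u_j|\to1$ uniformly on $\frac12Q$, the inequalities \eqref{Fu} and \eqref{Mloc} give
$$\Lambda\le\liminf\|\,|F_j|u_j\|_p\le2K(\|\Delta\chi\|_p+\|\chi\|_p).$$
This contradicts the choice of $\Lambda$ and proves Theorem \ref{nec}.

We turn to Theorem \ref{main}. Statement (1) is invariant under all rescalings and implies \eqref{Mloc}, so it implies (2). Conversely, let $F\in\RH_p$. If $F\equiv0$, then (1) is the Calder\'on--Zygmund inequality after a gauge transform. Otherwise Theorem \ref{suff} applies to $\beta F$ with $q=p$, and its constants do not depend on $\beta$. \qed

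\section{Consequences and examples}

\subsection{Proof of Corollaries \ref{cor} and \ref{per}}

In Corollary \ref{cor}(a) we have $\int_Q|F|\le\ell(\int_QF)$, so $[F]_Q$ is comparable to the mean of $|F|$.

In (b), Theorem \ref{main} gives $F\in\RH_p$. Then $|F|\in RH_{p+\epsilon}$ for some $\epsilon>0$, and so $F\in\RH_{p+\epsilon}$. A divergence free potential lies in $W^{1,p+\epsilon}_{loc}$. If $F\not\equiv0$ we apply Theorem \ref{suff} with $p+\epsilon$ in place of $p$; the case $F\equiv0$ is classical.

In (c), a nonzero homogeneous $F\in L^p_{loc}$ has degree $d>-n/p>-2$. Rescaling by $r$ replaces $F$ by $r^{2+d}F$. So \eqref{M} for one coupling constant gives it for all of them, with the same $K$.

Now let $F$ be periodic. For $\beta\le1$, Lemma \ref{small} applies after rescaling to all cubes of some fixed small side, and summation gives \eqref{Mloc}. So if \eqref{Mloc} holds uniformly for $\beta\ge1$, then Theorem \ref{nec} gives \eqref{RH} on cubes of side at most $1$.

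Conversely, assume this last property. By periodicity $|F|\in RH_p$. Let $F'=(\beta B,\beta V+1)$. Then $|F'|=\beta|F|+1$ belongs to $RH_p$ uniformly in $\beta$, and the critical cubes of $F'$ have side at most $1$. On these cubes $F'$ satisfies \eqref{RH} uniformly in $\beta$, because $[F']_Q\ge\max(\beta[F]_Q,1)$. Theorem \ref{suff} for $H_\beta+1$ gives \eqref{Mloc}.

Finally, let $F$ be smooth. If \eqref{Mloc} holds, then Proposition \ref{doubling} gives $\|F\|_{L^p(Q(x,r))}\ge cr^d$ for $r\le1$ and some $d$. So $F$ has no zero of infinite order.

Conversely, if there is no such zero, then by compactness $\sum_{|\gamma|\le k}|\partial^\gamma F|\ge c>0$ for some $k$. Let $T_x$ be the Taylor polynomial of $F$ of degree $k$ at $x$, and let $Q=Q(x,r)$. By equivalence of norms on polynomials, $[T_x]_Q\approx\sup_Q|T_x|\ge cr^k$, while $F-T_x=O(r^{k+1})$ on $Q$. This gives \eqref{RH} for $r\le r_0$, for some $r_0>0$. For $r_0\le r\le1$ it follows by passing to a subcube of side $r_0$. \qed

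\subsection{Proof of Theorem \ref{poly}}

The case $F\equiv0$ is classical, so let $F\not\equiv0$.

Suppose that $F$ is a polynomial. By equivalence of norms, $\beta F\in\RH_p$ with a constant depending only on $n$, $p$ and the degree. So we may take $\beta=1$. Proposition \ref{point}, applied with $\gamma=2k-2,2k-4,\dots,0$, gives
$$\|m^{2k}u\|_p\le C\|m^{2k-2}Hu\|_p\le\dots\le C\|H^ku\|_p.$$
Rescale a critical cube to $Q=Q(0,1)$. Then $F$ has bounded coefficients, and so does the potential $h_j(x)=\sum_lx_l\int_0^1b_{jl}(tx)\,t\,dt$. In this gauge, the interior estimate for the elliptic operator $H^k$ gives
$$\|Xu\|_{L^p(Q)}\le C\big(\|H^ku\|_{L^p(2Q)}+\|u\|_{L^p(2Q)}\big).$$
Scaling back and summing over a covering, we obtain (1).

Now assume (1). The case $k=1$ and Theorem \ref{main} show that $|F|\in RH_p$. So for some $d$,
\begin{equation}\label{growth}
0<\|F\|_{L^p(Q(0,r))}\le Cr^d,\qquad r\ge1.
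\end{equation}
Rescale $Q(0,r)$ to the unit cube $Q$, and choose the coupling constant so that $\|F\|_{L^p(Q)}=1$. Let $\phi$ be given by Lemma \ref{gauge}, let $\chi$ be the cutoff used at the end of Section 4, and put $f=e^{i\phi}\chi$. Then $f$ is in the domain of $H$, $|f|=1$ on $\frac12Q$, and $\|Hf\|_p\le C$.

Let $\psi$ be an even Schwartz function whose Fourier transform is supported in $[-1,1]$. By finite propagation speed \cite{Sik}, the kernel of $\psi(t\sqrt H)$ is supported in $|x-y|\le t$. It is bounded by $C_\psi t^{-n}$. To see this, factor out a high power of $(1+t^2H)^{-1}$ on each side and use \eqref{KS}.

Fix such a function $\varphi$ with $\varphi(0)=1$, and let $u=\varphi(\delta\sqrt H)f$. Then $u$ has compact support, and it is smooth by elliptic regularity. The function $\psi(\lambda)=\lambda^{-2}(\varphi(\lambda)-\varphi(\lambda/2))$ is of the same kind. With $t_i=2^{-i}\delta$ we have
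$$u-f=\sum_{i\ge0}t_i^2\,\psi(t_i\sqrt H)Hf,\qquad\text{so}\qquad\|u-f\|_\infty\le C\delta^{2-n/p}.$$
Fix $\delta$ so small that $|u|\ge1/2$ on $\frac12Q$. The kernel bounds for $\lambda^{2k}\varphi(\lambda)$ give $\|H^ku\|_p\le C_k$.

Each derivative of order $2k-2$ of a component of $F$ is, up to a constant, an iterated commutator. It is therefore a linear combination of words of weight $2k$, and (1) gives $\|\nabla^{2k-2}F\|_{L^p(\frac12Q)}\le C_k$. In the original variables this reads
$$\|\nabla^{2k-2}F\|_{L^p(Q(0,r/2))}\le C_k\,r^{2-2k}\|F\|_{L^p(Q(0,r))}.$$
Take $2k-2>d$ and let $r\to\infty$. By \eqref{growth}, $\nabla^{2k-2}F=0$. \qed

\subsection{Sharpness}

\begin{proof}[Proof of Proposition \ref{sharp}]
We use an integration by parts of the kind employed by Okazawa \cite{Ok}. The function $\omega=(1+|x|^2)^{-(n-2)/2}$ is superharmonic. Let $V=\omega^{1/(p-1)}$. For $u\in C_0^\infty$, Kato's inequality $\Delta|u|^p\ge p|u|^{p-2}\operatorname{Re}(\bar u\Delta u)$ gives
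$$\operatorname{Re}\int(-\Delta u)\,\bar u|u|^{p-2}\omega\ge-\frac1p\int|u|^p\Delta\omega\ge0.$$
Hence $\beta\int V^p|u|^p\le\int|H_\beta u|\,(V|u|)^{p-1}$, and so $\|\beta Vu\|_p\le\|H_\beta u\|_p$. Then $\|\Delta u\|_p\le2\|H_\beta u\|_p$, and (1) follows from the Calder\'on--Zygmund inequality.

Since $p\le n/2$, we have $V^p\le C(1+|x|)^{-n}$, so $\int_{Q(0,r)}V^p=O(\log r)$. If $V$ were in $RH_p$, it would be in $RH_{p+\epsilon}$, and H\"older's inequality would force this integral to grow like a positive power of $r$.
\end{proof}

\begin{rem}
The position of the absolute value in \eqref{RH} matters. For $\A=(0,\cos x_1,\sin x_1)$ on $\R^3$ and $V=0$, the function $|F|$ is bounded above and below, so it lies in every $RH_q$. But $[F]_Q\to0$ as the side of $Q$ tends to infinity, and statement {\rm(1)} of Theorem \ref{main} fails for every $p>3/2$.

Smoothness and slow variation are not enough either. In the plane, the field $b_{12}=e^{x_1}$ is not doubling, and its positive multiples are its translates. So, with $V=0$, this single operator violates \eqref{M} for every $p>1$.
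\end{rem}

\begin{rem}\label{coupling}
For a single operator, no condition invariant under $F\mapsto\beta F$ can be equivalent to \eqref{M}. Take $\A=0$, $V=c(1+|x|^2)^{-1}$ and $p>n/2$. For large $c$, \eqref{M} holds by \cite{Ok}. For small $c$, the positive radial solution of $Hu=0$ is $O(|x|^\sigma)$, and its gradient is $O(|x|^{\sigma-1})$, with $\sigma<2-n/p$. Cutting it off at radius $R$ gives functions $u_R$ with $\|Hu_R\|_p\to0$, while $\|Vu_R\|_p$ stays bounded below.
\end{rem}

\begin{thebibliography}{ALLOR}

\bibitem[ALLOR]{ALLOR} D. Addona, V. Leone, L. Lorenzi, E. M. Ouhabaz, A. Rhandi, \emph{Maximal inequalities and Riesz transforms for vector-valued magnetic Schr\"odinger operators}, arXiv:2605.19438.

\bibitem[Ag]{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem[AFP]{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

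\bibitem[AB]{AB} P. Auscher, B. Ben Ali, \emph{Maximal inequalities and Riesz transform estimates on $L^p$ spaces for Schr\"odinger operators with nonnegative potentials}, Ann. Inst. Fourier 57 (2007), 1975--2013.

\bibitem[BA1]{BA1} B. Ben Ali, \emph{Maximal inequalities and Riesz transform estimates on $L^p$ spaces for magnetic Schr\"odinger operators I}, J. Funct. Anal. 259 (2010), 1631--1672.

\bibitem[BA2]{BA2} B. Ben Ali, \emph{Maximal inequalities and Riesz transform estimates on $L^p$ spaces for magnetic Schr\"odinger operators II}, preprint, 2009.

\bibitem[Gui]{Gui} D. Guibourg, \emph{In\'egalit\'es maximales pour l'op\'erateur de Schr\"odinger}, C. R. Acad. Sci. Paris S\'er. I Math. 316 (1993), 249--252.

\bibitem[HN]{HN} B. Helffer, J. Nourrigat, \emph{Hypoellipticit\'e maximale pour des op\'erateurs polyn\^omes de champs de vecteurs}, Progress in Mathematics 58, Birkh\"auser, 1985.

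\bibitem[IL]{IL} T. Iwaniec, A. Lutoborski, \emph{Integral estimates for null Lagrangians}, Arch. Rational Mech. Anal. 125 (1993), 25--79.

\bibitem[I]{I} A. Iwatsuka, \emph{Magnetic Schr\"odinger operators with compact resolvent}, J. Math. Kyoto Univ. 26 (1986), 357--374.

\bibitem[LS]{LS} H. Leinfelder, C. G. Simader, \emph{Schr\"odinger operators with singular magnetic vector potentials}, Math. Z. 176 (1981), 1--19.

\bibitem[Ok]{Ok} N. Okazawa, \emph{An $L^p$ theory for Schr\"odinger operators with nonnegative potentials}, J. Math. Soc. Japan 36 (1984), 675--688.

\bibitem[Po]{Po} B. Poggi, \emph{Applications of the landscape function for Schr\"odinger operators with singular potentials and irregular magnetic fields}, Adv. Math. 445 (2024).

\bibitem[Sh1]{Sh1} Z. Shen, \emph{$L^p$ estimates for Schr\"odinger operators with certain potentials}, Ann. Inst. Fourier 45 (1995), 513--546.

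\bibitem[Sh2]{Sh2} Z. Shen, \emph{Estimates in $L^p$ for magnetic Schr\"odinger operators}, Indiana Univ. Math. J. 45 (1996), 817--841.

\bibitem[Sik]{Sik} A. Sikora, \emph{Riesz transform, Gaussian bounds and the method of wave equation}, Math. Z. 247 (2004), 643--662.

\bibitem[St]{St} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem[Z]{Z} J. Zhong, \emph{Harmonic analysis for some Schr\"odinger type operators}, Ph.D. thesis, Princeton University, 1993.

\end{thebibliography}

\end{document}
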